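\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CALD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ima}{\mathrm{Im}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Cogen}{\mathrm{Cogen}}
\newcommand{\Ann}{\mathrm{Ann}}

\begin{document}

\title{Silting and cosilting classes by elementary arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breaz and \v Zemli\v cka proved that a torsion class over a right perfect or right hereditary ring is generated by a silting module exactly when the ring has an Ext-projective preenvelope in that class. We give one short proof for both kinds of rings, working directly from the definitions. We also prove the companion theorem, that over any ring the cosilting classes are the covering torsion-free classes, without using cotilting modules or pure-injectivity.
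\end{abstract}

\maketitle

\section{Introduction}

Approximations often reveal whether a torsion class has a good generator. Tilting classes can be recognized in this way \cite[Theorem 2.1]{ATT}, and so can the classes generated by support $\tau$-tilting modules \cite[Theorem 2.7]{AIR}. For the silting modules of \cite{AMV} the corresponding criterion is due to Breaz and \v Zemli\v cka \cite[Theorems 2.4 and 2.6]{BZ}: over a right perfect or right hereditary ring $R$, a torsion class $\CT$ is generated by a silting module if and only if there is a $\CT$-preenvelope $\epsilon:R\to M$ with $\Ext^1(M,\CT)=0$. The counterpart for the cosilting modules of \cite{BP} holds over all rings \cite[Theorem 3.5]{BZ}; see also the independent work \cite{ZW}.

The proof in \cite{BZ} starts from a presentation of $\Coker(\epsilon)$ and modifies it until $\epsilon$ becomes one of its pushouts, separately for the two kinds of rings. The shortest proof we can assemble from the later literature starts from $M$ instead. It has three parts.
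\begin{enumerate}[(a)]
\item The preenvelope attached to a silting module $T$ comes from tilting theory over $R/\Ann(T)$, or from a Bongartz completion \cite[Section 3]{AMV}.
\item Conversely, the superfluous kernel argument of \cite{BZ} (see also \cite[Proposition 5.6]{BHPST}) gives a presilting presentation of $M$, and a triangle in the derived category completes it to a silting one \cite[Proposition 1.3]{AMV2}. The dual argument, which goes back to \cite{ZW}, is in \cite[Lemma 3.3 and Proposition 3.5]{A}.
\item A cosilting module $T$ is cotilting over $R/\Ann(T)$, hence pure-injective by Bazzoni's theorem \cite{Ba}. So $\Cogen(T)$ is definable, and therefore covering \cite[Section 3]{A}.
\end{enumerate}

In this note we do without these theories. Section 2 proves the silting criterion (Theorem \ref{silting}) and quotes no result about tilting or silting modules. Part (a) is replaced by the choice of one element of a direct sum of copies of $T$ (Lemma \ref{preenvelope}), a device familiar from finendo modules \cite[Proposition 1.2]{ATT}. Part (b) becomes the verification of one extension property (Proposition \ref{main}). We claim no new construction there: the presentation is the cone of \cite{AMV2} written out, and the use of a superfluous kernel is taken from \cite{BZ}. The gain in that step is that the two arguments merge into a few lines about module homomorphisms, with no derived category.

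Section 3 treats cosilting classes (Theorem \ref{cosilting}), where the saving is largest. The passage to $R/\Ann(T)$, Bazzoni's theorem and definability are together replaced by one application of the pigeonhole principle (Lemma \ref{limits}). This kind of counting originates with Hunter \cite{Hu} and was applied to cotilting modules in \cite{Ba} and \cite{St}. The module to which we apply it is a variant of the tree modules of \cite{Sa}. The only result we quote is Enochs' general criterion for passing from precovers to covers.

Throughout, $R$ is a ring with identity and modules are right $R$-modules. We write $\Gen(T)$ for the class of epimorphic images of direct sums of copies of $T$, and $\Cogen(T)$ for the class of modules that embed in products of copies of $T$. For a class $\CX$, the classes ${}^\circ\CX$, ${}^\perp\CX$, $\CX^\circ$ and $\CX^\perp$ consist of the modules on which $\Hom(-,X)$, $\Ext^1(-,X)$, $\Hom(X,-)$ and $\Ext^1(X,-)$, respectively, vanish for all $X\in\CX$.

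\section{Silting classes}

Given a homomorphism $\sigma:P_{-1}\to P_0$ of projective modules, let $\CALD_\sigma$ be the class of modules $X$ such that every homomorphism $P_{-1}\to X$ factors through $\sigma$. A module $T$ is \textsl{silting} if $T\cong\Coker(\sigma)$ and $\Gen(T)=\CALD_\sigma$ for some such $\sigma$.

A \textsl{torsion class} is a class $\CT$ closed under quotients, direct sums and extensions. A homomorphism $\epsilon:R\to M$ with $M\in\CT$ is a \textsl{$\CT$-preenvelope} if every homomorphism from $R$ to a module $X\in\CT$ factors through it. In other words, every element of $X$ is the image of $\epsilon(1)$ under some homomorphism $M\to X$. It is a \textsl{$\CT$-envelope} if, in addition, every endomorphism $\alpha$ of $M$ with $\alpha\epsilon=\epsilon$ is invertible.

The first two statements hold over any ring.

\begin{lemma}\label{preenvelope}
If $T$ is silting and $\CT=\Gen(T)$, then $R$ has a $\CT$-preenvelope $\epsilon:R\to M$ with $M\in\CT\cap{}^\perp\CT$.
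\end{lemma}

\begin{proof}
Let $\sigma:P_{-1}\to P_0$ be a presentation of $T$ with $\CALD_\sigma=\CT$. For $X\in\CT$ every map $\Ima(\sigma)\to X$ extends to $P_0$, so $T\in{}^\perp\CT$. Since $\CALD_\sigma$ is closed under products, the product $T^T$ is a quotient of some $M=T^{(I)}$, and $M\in\CT\cap{}^\perp\CT$. Let $\epsilon(1)\in M$ be a preimage of $(t)_{t\in T}$. Every $t\in T$ is then a homomorphic image of $\epsilon(1)$. So is every element of a module in $\Gen(T)$, being a finite sum of homomorphic images of elements of $T$.
\end{proof}

Recall that a submodule $N$ of $P$ is \textsl{superfluous} if $P$ is the only submodule $H$ with $N+H=P$.

\begin{proposition}\label{main}
Let $\CT$ be a torsion class and $\epsilon:R\to M$ a $\CT$-preenvelope with $M\in\CT\cap{}^\perp\CT$. Assume that $M$ has a projective presentation
$$P_{-1}\overset{\sigma}\longrightarrow P_0\overset{\pi}\longrightarrow M\longrightarrow 0$$
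in which $N=\Ker(\sigma)$ is superfluous. Then $M\oplus\Coker(\epsilon)$ is silting and generates $\CT$.
\end{proposition}

\begin{proof}
Choose $e\in P_0$ with $\pi(e)=\epsilon(1)$. The map $\rho:P_{-1}\oplus R\to P_0$, $(a,r)\mapsto\sigma(a)+er$, presents $K=\Coker(\epsilon)$, and $X\in\CALD_\rho$ means:
\begin{itemize}
\item[$(*)$] for all $f:P_{-1}\to X$ and $x\in X$ there is $g:P_0\to X$ with $g\sigma=f$ and $g(e)=x$.
\end{itemize}
If $X$ satisfies $(*)$, the case $f=0$ shows that each $x\in X$ lies in the image of a map $M\to X$. Hence $\CALD_\rho\subseteq\Gen(M)\subseteq\CT$.

Conversely, let $X\in\CT$, and let $f$ and $x$ be given. Since $X/f(N)\in\CT$ and $M\in{}^\perp\CT$, the map $\Ima(\sigma)\to X/f(N)$ induced by $f$ extends to $P_0$. Lift the extension to $g:P_0\to X$ and put $h=f-g\sigma$. Then $h(P_{-1})\subseteq f(N)=h(N)$, so $P_{-1}=N+\Ker(h)$, which forces $h=0$. As $\epsilon$ is a preenvelope, some $u:M\to X$ sends $\epsilon(1)$ to $x-g(e)$. The map $g+u\pi$ is as required in $(*)$.

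Thus $\CALD_\rho=\Gen(M)=\CT$. By $(*)$ we have $\CALD_\rho\subseteq\CALD_\sigma$, so the presentation $\sigma\oplus\rho$ of $M\oplus K$ satisfies $\CALD_{\sigma\oplus\rho}=\CALD_\rho=\Gen(M)=\Gen(M\oplus K)$.
\end{proof}

We can now deduce \cite[Theorems 2.4 and 2.6]{BZ} together.

\begin{theorem}\label{silting}
For a torsion class $\CT$ over a right perfect or right hereditary ring $R$, these conditions are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\CT=\Gen(T)$ for some silting module $T$;
\item $R$ has a $\CT$-preenvelope $\epsilon:R\to M$ with $M\in\CT\cap{}^\perp\CT$.
\end{enumerate}
When $R$ is right hereditary, a third equivalent condition is:
\begin{enumerate}[{\rm (1)}]
\setcounter{enumi}{2}
\item some exact sequence $0\to U\to R\overset{\epsilon}\to M\to K\to 0$ has $M\in\CT$, $U\in{}^\circ\CT$ and $K\in{}^\perp\CT$.
\end{enumerate}
For every such $\epsilon$, the module $M\oplus\Coker(\epsilon)$ is silting and generates $\CT$.
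\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Lemma \ref{preenvelope}.

(2)$\Rightarrow$(1) Take an epimorphism $\pi:P_0\to M$ with $P_0$ projective. Its kernel has a projective cover $P_{-1}\to\Ker(\pi)$: in the perfect case every module has one, and in the hereditary case $\Ker(\pi)$ is itself projective. Proposition \ref{main} gives (1) and the last assertion.

(2)$\Leftrightarrow$(3) We show that the same maps satisfy both conditions. Let $\epsilon:R\to M$, with $M\in\CT$, have kernel $U$, image $W$ and cokernel $K$. Since $\Ext^2$ vanishes, each $X\in\CT$ gives exact sequences
\begin{gather*}
\Hom(M,X)\overset{a}\to\Hom(W,X)\to\Ext^1(K,X)\to\Ext^1(M,X)\to\Ext^1(W,X)\to0,\\
0\to\Hom(W,X)\overset{b}\to\Hom(R,X)\to\Hom(U,X)\to\Ext^1(W,X)\to0.
\end{gather*}
Condition (2) says that $a$ and $b$ are onto and $\Ext^1(M,X)=0$. By the first sequence, this means that $b$ is onto and $\Ext^1(W,X)=\Ext^1(K,X)=0$. By the second, that in turn means $\Hom(U,X)=\Ext^1(K,X)=0$.
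\end{proof}

Some hypothesis on $R$ is needed for (2)$\Rightarrow$(1), as \cite[Example 2.5]{BZ} shows. Following the usage of \cite{BZ}, call a silting module $T$ \textsl{minimal} if $R$ has a $\Gen(T)$-envelope. The usual splitting argument recovers \cite[Corollary 2.12]{BZ}.

\begin{corollary}
Over a right perfect or right hereditary ring $R$, a torsion class $\CT$ is generated by a minimal silting module if and only if $R$ has a $\CT$-envelope.
\end{corollary}

\begin{proof}
Let $\epsilon:R\to M$ be a $\CT$-envelope. By Theorem \ref{silting} it suffices to show that $M\in{}^\perp\CT$. Let $\alpha:Y\to M$ be an epimorphism with kernel in $\CT$, so that $Y\in\CT$. A lift of $\epsilon$ to $Y$ has the form $\beta\epsilon$ with $\beta:M\to Y$. Then $\alpha\beta\epsilon=\epsilon$, so $\alpha\beta$ is invertible and $\alpha$ splits.
\end{proof}

\section{Cosilting classes}

Here $R$ is arbitrary and $E$ is an injective cogenerator. Given a homomorphism $\sigma:Q_0\to Q_1$ of injective modules, let $\CB_\sigma$ be the class of modules $X$ such that every homomorphism $X\to Q_1$ factors through $\sigma$. A module $T$ is \textsl{cosilting} if $T\cong\Ker(\sigma)$ and $\Cogen(T)=\CB_\sigma$ for some such $\sigma$.

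A \textsl{torsion-free class} is a class $\CF$ closed under submodules, products and extensions. A map $p:Y\to X$ with $Y\in\CF$ is an \textsl{$\CF$-precover} if every map from a module of $\CF$ to $X$ factors through it. It is an \textsl{$\CF$-cover} if, in addition, every endomorphism $\alpha$ of $Y$ with $p\alpha=p$ is invertible. The class $\CF$ is \textsl{covering} if every module has an $\CF$-cover.

Since injective envelopes always exist, the dual of Proposition \ref{main} needs no assumption on presentations.

\begin{proposition}\label{comain}
Let $\CF$ be a torsion-free class and $\epsilon:M\to E$ an $\CF$-precover with $M\in\CF\cap\CF^\perp$. Then $M\oplus\Ker(\epsilon)$ is cosilting and cogenerates $\CF$.
\end{proposition}

\begin{proof}
Choose a map $\sigma:Q_0\to Q_1$ of injective modules with kernel $M$ and with image $Z$ essential in $Q_1$. Extend $\epsilon$ to $e:Q_0\to E$. The map $\rho=(\sigma,e):Q_0\to Q_1\oplus E$ has kernel $K=\Ker(\epsilon)$. If $X\in\CB_\rho$, then every $x:X\to E$ factors through $M$, because $(0,x)$ factors through $\rho$. Hence $\CB_\rho\subseteq\Cogen(M)\subseteq\CF$.

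Conversely, let $X\in\CF$ and $(f,x):X\to Q_1\oplus E$. Since $f^{-1}(Z)\in\CF$ and $M\in\CF^\perp$, the restriction of $f$ to $f^{-1}(Z)$ lifts to $Q_0$. Extend the lift to $g:X\to Q_0$. Then $h=f-\sigma g$ vanishes on $f^{-1}(Z)=h^{-1}(Z)$, so $h(X)\cap Z=0$ and $h=0$. Choosing $u:X\to M$ with $\epsilon u=x-eg$, we get $\rho(g+u)=(f,x)$.

Thus $\CF=\Cogen(M\oplus K)=\CB_\rho=\CB_{\sigma\oplus\rho}$, the last equality because $\CB_\rho\subseteq\CB_\sigma$.
\end{proof}

In the next two lemmas $T$ is cosilting with respect to $\sigma:Q_0\to Q_1$, and $\CF=\Cogen(T)=\CB_\sigma$. The first uses the pullback of \cite[Proposition 3.1]{BZ}.

\begin{lemma}\label{precover}
Every module $X$ has an $\CF$-precover.
\end{lemma}

\begin{proof}
Put $I=\Hom(X,Q_1)$ and
$$Y=\{(x,(y_h)_{h\in I})\in X\times Q_0^I\mid h(x)=\sigma(y_h)\text{ for all }h\in I\},$$
with projections $p:Y\to X$ and $p_h:Y\to Q_0$. A map $a:X'\to X$ with $X'\in\CF$ factors through $p$, because each $ha$ factors through $\sigma$.

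To see that $Y\in\CF$, let $f:Y\to Q_1$. The restriction of $f$ to $\Ker(p)\cong T^I\in\CF$ lifts to $Q_0$, and the lift extends to $g:Y\to Q_0$. Now $f-\sigma g$ vanishes on $\Ker(p)$, so by injectivity of $Q_1$ it equals $hp$ for some $h\in I$. Hence $f=\sigma(g+p_h)$.
\end{proof}

\begin{lemma}\label{limits}
The direct limit $L$ of a well-ordered direct system $(X_\alpha)_{\alpha<\lambda}$ in $\CF$ belongs to $\CF$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is a limit ordinal. We first write a large direct sum of copies of $L$ as $G/D$, with $G\in\CF$ and $D$ small.

Let $S=\bigoplus_{\alpha<\lambda}X_\alpha$ and let $\varphi:S\to L$ be the canonical epimorphism. Let $\varphi_\beta:S\to X_\beta$ be the transition map on $X_\alpha$ for $\alpha\le\beta$, and zero on the other summands. Then $\varphi(s)=0$ if and only if $\varphi_\beta(s)=0$ for all large $\beta$.

Fix an infinite cardinal $\kappa_0\ge|S|,|Q_0|,|\lambda|$. Put $\kappa_{\alpha+1}=2^{\kappa_\alpha}$, take suprema at limit ordinals, and set $\kappa=\kappa_\lambda$. Let $B_\beta$ and $B$ be the power sets of $\kappa_\beta$ and $\kappa$. Define
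$$\theta:S^{(B)}\longrightarrow\prod_{\beta<\lambda}X_\beta^{(B_\beta)}$$
by letting its $\beta$-th component send $s$ in coordinate $b$ to $\varphi_\beta(s)$ in coordinate $b\cap\kappa_\beta$. The image $G$ of $\theta$ lies in $\CF$, since $\CF$ is closed under products and submodules. Let $D\subseteq G$ consist of the elements whose $\beta$-th component is zero for all large $\beta$. Finitely many distinct subsets of $\kappa$ have distinct intersections with $\kappa_\beta$ for all large $\beta$. Hence $\theta^{-1}(D)=\Ker(\varphi)^{(B)}$, and there is an epimorphism $p:G\to L^{(B)}$ with kernel $D$. Moreover,
$$|D|\le\sum_{\alpha<\lambda}\Big|\prod_{\beta<\alpha}X_\beta^{(B_\beta)}\Big|\le\sum_{\alpha<\lambda}(2^{\kappa_\alpha})^{|\lambda|}=\sum_{\alpha<\lambda}\kappa_{\alpha+1}=\kappa.$$

Now let $f:L\to Q_1$. For $A\subseteq B$, let $f_A:L^{(B)}\to Q_1$ be $f$ on the coordinates in $A$ and zero on the others. Since $G\in\CB_\sigma$, there is $g_A:G\to Q_0$ with $\sigma g_A=f_Ap$. There are $2^{2^\kappa}$ sets $A$ and at most $2^\kappa$ maps $D\to Q_0$, so $g_A$ and $g_{A'}$ agree on $D$ for some $A\ne A'$. Then $g_A-g_{A'}=gp$ for some $g:L^{(B)}\to Q_0$, and $\sigma g=f_A-f_{A'}$. Restricting to a coordinate that lies in exactly one of $A$ and $A'$, we see that $f$ factors through $\sigma$. Thus $L\in\CB_\sigma$.
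\end{proof}

Enochs' criterion \cite[Corollary 5.2.7]{EJ} states that if a class $\CF$ of modules is closed under well-ordered direct limits, then every module with an $\CF$-precover has an $\CF$-cover. With it we obtain \cite[Theorem 3.5]{BZ}.

\begin{theorem}\label{cosilting}
For a torsion-free class $\CF$ over any ring $R$, these conditions are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\CF=\Cogen(T)$ for some cosilting module $T$;
\item $\CF$ is covering;
\item $E$ has an $\CF$-cover $\epsilon:M\to E$;
\item $E$ has an $\CF$-precover $\epsilon:M\to E$ with $M\in\CF\cap\CF^\perp$.
\end{enumerate}
When $R$ is right hereditary, a fifth equivalent condition is:
\begin{enumerate}[{\rm (1)}]
\setcounter{enumi}{4}
\item some exact sequence $0\to K\to M\overset{\epsilon}\to E\to V\to0$ has $M\in\CF$, $V\in\CF^\circ$ and $K\in\CF^\perp$.
\end{enumerate}
For every such $\epsilon$, the module $M\oplus\Ker(\epsilon)$ is cosilting and cogenerates $\CF$.
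\end{theorem}

\begin{proof}
Lemmas \ref{precover} and \ref{limits} and Enochs' criterion give (1)$\Rightarrow$(2), and (3) is a special case of (2).

(3)$\Rightarrow$(4) Let $\alpha:M\to Y$ be a monomorphism with cokernel in $\CF$, so that $Y\in\CF$. An extension of $\epsilon$ to $Y$ has the form $\epsilon\beta$ with $\beta:Y\to M$. Then $\epsilon\beta\alpha=\epsilon$, so $\beta\alpha$ is invertible and $\alpha$ splits. Hence $M\in\CF^\perp$.

(4)$\Rightarrow$(1) and the last assertion follow from Proposition \ref{comain}.

(4)$\Leftrightarrow$(5) Let $\epsilon:M\to E$, with $M\in\CF$, have kernel $K$, image $W$ and cokernel $V$. Each $X\in\CF$ gives exact sequences
\begin{gather*}
\Hom(X,M)\to\Hom(X,W)\to\Ext^1(X,K)\to\Ext^1(X,M)\to\Ext^1(X,W)\to0,\\
0\to\Hom(X,W)\overset{b}\to\Hom(X,E)\to\Hom(X,V)\to\Ext^1(X,W)\to0.
\end{gather*}
As in Theorem \ref{silting}, both conditions on $\epsilon$ say that $b$ is onto and $\Ext^1(X,W)=\Ext^1(X,K)=0$ for all $X\in\CF$.
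\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten, \textit{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem{A} L. Angeleri H\"ugel, \textit{On the abundance of silting modules}, arXiv:1801.08370.

\bibitem{AMV} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, \textit{Silting modules}, Int. Math. Res. Not. IMRN 2016, 1251--1284.

\bibitem{AMV2} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, \textit{A characterisation of $\tau$-tilting finite algebras}, arXiv:1801.04312.

\bibitem{ATT} L. Angeleri H\"ugel, A. Tonolo, J. Trlifaj, \textit{Tilting preenvelopes and cotilting precovers}, Algebr. Represent. Theory 4 (2001), 155--170.

\bibitem{Ba} S. Bazzoni, \textit{Cotilting modules are pure-injective}, Proc. Amer. Math. Soc. 131 (2003), 3665--3672.

\bibitem{BHPST} S. Bazzoni, I. Herzog, P. P\v r\'\i hoda, J. \v Saroch, J. Trlifaj, \textit{Pure projective tilting modules}, arXiv:1703.04745.

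\bibitem{BP} S. Breaz, F. Pop, \textit{Cosilting modules}, Algebr. Represent. Theory 20 (2017), 1305--1321.

\bibitem{BZ} S. Breaz, J. \v Zemli\v cka, \textit{Torsion classes generated by silting modules}, Ark. Mat. 56 (2018), 15--32. Numbering as in arXiv:1601.06655.

\bibitem{EJ} E. E. Enochs, O. M. G. Jenda, \textit{Relative Homological Algebra}, de Gruyter, Berlin, 2000.

\bibitem{Hu} R. H. Hunter, \textit{Balanced subgroups of abelian groups}, Trans. Amer. Math. Soc. 215 (1976), 81--98.

\bibitem{Sa} J. \v Saroch, \textit{On the non-existence of right almost split maps}, Invent. Math. 209 (2017), 463--479.

\bibitem{St} J. \v S\v tov\'\i\v cek, \textit{All $n$-cotilting modules are pure-injective}, Proc. Amer. Math. Soc. 134 (2006), 1891--1897.

\bibitem{ZW} P. Zhang, J. Wei, \textit{Cosilting complexes and AIR-cotilting modules}, J. Algebra 491 (2017), 1--31.

\end{thebibliography}

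\end{document}
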